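\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{float}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\tl}{\le_T}
\newcommand{\tg}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\K}{\mathcal{K}}
\newcommand{\omom}{\omega^\omega}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kc}{\mathbf{kc}}
\newcommand{\seq}{\mathbf{seq}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\CS}{CS}

\title{The Shape of Generating Families: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
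\maketitle

\begin{abstract}
A set $C$ \emph{detects} a subset $A$ of a space if $A\cap C$ is not closed in $C$, and a family \emph{generates} the topology if its members detect all non-closed sets. Feng and Gartside studied the Tukey types of the relations $\bk(M)$ and $\seq(M)$, which describe generation of a separable metrizable space $M$ by compact sets and by convergent sequences. They found the initial types of $\bk(M)$, and they classified and counted the types of $\seq(M)$.

Short proofs of both classifications are given. The first rests on one construction of a compact set, and the second on one cardinal attached to each non-isolated point. The argument also shows that $\bk(M)\tg\omom$ exactly when $M$ is not Menger. So $k$-structures incomparable with $\omom$ exist in ZFC.
\end{abstract}

\section{Introduction}

Van Douwen \cite{vD} considered how many compact sets are needed to generate the topology of a separable metrizable space $M$. Feng and Gartside \cite{FG} refined this question of size to one of shape, following work on the Tukey order of compact sets \cite{Fr,GM} and of compact covers \cite{FGc}. They use relations, in the sense of Vojt\'a\v{s} \cite{Vo} and Blass \cite{Bl}. In the \emph{$k$-structure}, $\bk(M)$, a challenge is a non-closed subset of $M$, a response is a compact subset, and a response answers the challenges it detects. In the \emph{sequential structure}, $\seq(M)$, the responses are restricted to copies of $\omega+1$.

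There are two classification theorems in \cite{FG}. The first (Theorem~\ref{th:init} below) identifies the initial types of $\bk(M)$, shown in the diagram, and the spaces of each type. Types increase from left to right, and $\bB$ abbreviates $(\omom,\le_\infty)$.

\begin{figure}[H]
\centering
\caption{The initial types of $\bk(M)$}
\begin{tikzpicture}
\node (a) at (0,0) {$\mathbf{0}$};
\node (b) at (1.3,0) {$\mathbf{1}$};
\node (c) at (2.7,0.7) {$\bB$};
\node (d) at (2.7,-0.7) {$\omega$};
\node (e) at (4.4,0) {$\bB\with\omega$};
\node (f) at (6.5,0) {$\bB\times\omega$};
\node (g) at (9,0) {$\omom$};
\draw (a)--(b)--(c)--(e)--(f)--(g);
\draw (b)--(d)--(e);
\draw[thin] (-0.2,-1.15)--(7.1,-1.15) node[midway,below] {\footnotesize $\sigma$-compact};
\node at (9,-0.6) {\footnotesize analytic, not $\sigma$-compact};
\end{tikzpicture}
\end{figure}

The second (Theorems~\ref{th:rep}--\ref{th:count}) lists all the types of $\seq(M)$. They are ranked by $|M|$, and if $\mathfrak{c}=\aleph_\alpha$ there are $|\alpha|\cdot\aleph_0$ of them. Gartside and Gilton \cite{GG} apply this classification to compute the least size of a generating family of sequences. The only earlier proofs we know of either classification are those in \cite{FG}. Our purpose is to simplify both. (The results of \cite{FG} on large families of $k$-structures are deduced there from \cite{GM,FGc}, and are not revisited.)

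For $\bk(M)$, the upper bounds in \cite{FG} come from four separate constructions of compact sets, each with its own coding of sequences. We choose from each sequence a point within $2^{-n}$ of its limit, for every $n$, and then one short lemma (Lemma~\ref{l:key}) replaces all four. The same lemma characterizes $\bk(M)\tg\omom$. This removes the detour through $\seq(M)$ by which \cite{FG} obtains consistent examples incomparable with $\omom$, and it supplies the ZFC examples left open there.

For $\seq(M)$, the proof in \cite{FG} stratifies $M$ by the least size of a neighborhood, splits each stratum in two, and adapts sequences of cardinals to the set of sizes that occur. We keep its first step, which sorts sequences by their limits. We then show that the contribution of a point depends monotonically on a single cardinal, its \emph{width}. After that, the representation theorem is a matter of counting points of small width.

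No result of \cite{FG} is assumed, and the arguments that we retain from it are credited where they occur. Beyond basic topology and set theory we quote two classical facts on Menger spaces, stated before Theorem~\ref{th:init}. Sections~\ref{s:k} and~\ref{s:seq} are independent of each other.

\section{Preliminaries}

\subsection{Relations and Their Operations}

A \emph{relation} $\bA=(A_-,A_+,A)$ has a set $A_-$ of challenges and a set $A_+$ of responses, and $y$ \emph{answers} $x$ if $xAy$. A set of challenges is \emph{bounded} if it is empty or one response answers all its members. It is \emph{$\sigma$-bounded} if it is a countable union of bounded sets.

Write $\bA\tl\bC$ if there is a map $\psi:A_-\to C_-$ under which preimages of bounded sets are bounded. Such a map is a \emph{lower morphism}. When $A_+\ne\emptyset$, choosing a bound for each preimage yields the usual pair of maps, so this is the usual Tukey order. Its equivalence classes, under $\te$, are the \emph{types}. Relations without challenges have the least type, $\mathbf{0}$. Those whose challenges form a non-empty bounded set have type $\mathbf{1}$.

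Only the bounded sets matter, so we describe the operations in those terms. A subset of $A_-\times C_-$ is bounded in $\bA\times\bC$ if both projections are bounded. A subset of the disjoint union of $A_-$ and $C_-$ is bounded in $\bA\with\bC$ if both parts are bounded. Combining two lower morphisms shows that $\bA\with\bC$ is the least upper bound of $\bA$ and $\bC$. In the sum $\sum_i\bA_i$ the challenges again form a disjoint union, but a set is bounded only if it is a bounded subset of one summand. We write $\lambda\cdot\bA$ for the sum of $\lambda$ copies of $\bA$, which is $\bA\times(\lambda,=)$ in \cite{FG}.

Combining lower morphisms summand by summand gives the \emph{sum rule}:
\[
\text{if $h:I\to J$ is injective and $\bA_i\tl\bC_{h(i)}$ for all $i$, then }
\sum_{i\in I}\bA_i\tl\sum_{j\in J}\bC_j.
\]
In particular, for infinite $\lambda$, the sum $\lambda\cdot\bA$ \emph{absorbs} any $\lambda$ or fewer further summands that are $\tl\bA$: adding them does not change its type.

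\subsection{Special Relations}

Give $\omega$ its usual order and $\omom$ the pointwise order. Let $\bB=(\omom,\omom,\le_\infty)$, where $f\le_\infty g$ means that $f(n)\le g(n)$ for infinitely many $n$. Any countably many functions are eventually strictly below a single function. Hence \emph{countable sets are bounded in $\bB$, but $\bB$ is not $\sigma$-bounded}. The next lemma and its proof are essentially from \cite{FG}.

\begin{lem}\label{l:six}
The relations $\omega$ and $\bB$ are incomparable, and
\[\mathbf{0}<_T\mathbf{1}<_T\omega,\bB<_T\bB\with\omega<_T\bB\times\omega.\]
\end{lem}
\begin{proof}
The non-strict inequalities and $\mathbf{0}<_T\mathbf{1}$ are clear. The two properties of $\bB$ give the incomparability, so only the last strict inequality remains. Suppose $\psi$ witnesses $\bB\times\omega\tl\bB\with\omega$. No $\omom\times\{i\}$ is $\sigma$-bounded, so for each $i$ some $(f_i,i)$ is sent into the $\bB$ part. These pairs form an unbounded set whose image is bounded, a contradiction.
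\end{proof}

Let $D=(D_n)_n$ be a sequence of disjoint sets, infinitely many of them non-empty. The challenges and the responses of the relation $\bR(D)$ are the infinite subsets of $\bigcup_nD_n$ that meet each $D_n$ in a finite set, and $T$ answers $S$ if $S\cap T$ is infinite. Define the \emph{width} of $D$ by
\[w(D)=\text{the least infinite cardinal $\tau$ with $|D_n|<\tau$ for all but finitely many $n$.}\]

\begin{lem}\label{l:mono}
If $w(D)\le w(E)$ then $\bR(D)\tl\bR(E)$.
\end{lem}
\begin{proof}
Discarding finitely many $D_n$ does not change the type, so assume $|D_n|<w(E)$ for all $n$. Each $D_n$ maps finite-to-one into infinitely many of the $E_m$. Indeed, if $D_n$ is finite then any non-empty $E_m$ will do, and otherwise $|E_m|\ge|D_n|$ infinitely often, by minimality of $w(E)$. So there are $m_0<m_1<\cdots$ and a finite-to-one map $h$ on $\bigcup_n D_n$ with $h(D_n)\subseteq E_{m_n}$. Send a challenge $S$ to $h(S)$. If $T$ answers $h(S)$ then $h^{-1}(T)$ is a response answering $S$.
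\end{proof}

Thus the type of $\bR(D)$ depends only on $\tau=w(D)$, and we denote it by $\bR(\tau)$. Taking every $D_n$ to be a singleton shows $\bR(\omega)\te\mathbf{1}$.

For infinite $\kappa$, let $\bP(\kappa)$ be $\bR(D)$ with $D_n=\{n\}\times\kappa$. If $\kappa>\cof(\kappa)=\omega$, fix any strictly increasing sequence $(\kappa_n)_n$ of infinite cardinals with supremum $\kappa$. Let $\bQ(\kappa)$ be $\bR(D)$ with $D_n=\{n\}\times\kappa_n$, and let $\bS(\kappa)=\sum_n\kappa_n\cdot\bP(\kappa_n)$. These are the relations $P$, $Q$ and $S$ of \cite{FG}, once a sequence $(F_n)_n$ of finite sets is identified with $\bigcup_n\{n\}\times F_n$. Note that
\[\bP(\kappa)\te\bR(\kappa^+)\qquad\text{and}\qquad\bQ(\kappa)\te\bR(\kappa).\]

Also $\bP(\omega)\te\bB$, as observed in \cite{FG}. In one direction, send a function to its graph. In the other, send $S$ to a function $f$ such that for every $n$ there is $k\ge n$ with $(k,f(n))\in S$. If $f\le_\infty g$ then $\{(k,m):m\le\max_{n\le k}g(n)\}$ answers $S$.

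\subsection{Topological Notation}

Throughout, $M$ and $N$ are separable metrizable spaces, and $d\le1$ is a compatible metric. Let $M'$ be the set of non-isolated points, and $M^\#\subseteq M'$ the set of points with no compact neighborhood. Both are closed. The set $M\setminus M'$ is countable, and $M\setminus M^\#$ is covered by the interiors of countably many compact sets. So if one of $M$, $M'$, $M^\#$ is $\sigma$-compact then all three are. Let $\K(M)$ be the family of compact subsets, and $\kc(M)=(M,\K(M),\in)$.

Let $\CS(M)$ consist of the countably infinite sets $S\subseteq M$ that converge to a point $\lim S$ of $M\setminus S$.

\begin{lem}\label{l:cs}
The types of $\bk(M)$ and $\seq(M)$ are unchanged if we take $\CS(M)$ as the set of challenges, and let $K$ answer $S$ when $S\cap K$ is infinite.
\end{lem}
\begin{proof}
A compact set $K$ detects $S\in\CS(M)$ exactly when $S\cap K$ is infinite, and then $\lim S\in K$. So the inclusion of $\CS(M)$ in the non-closed sets is a lower morphism. Conversely, send a non-closed set $A$ to some $S\subseteq A$ in $\CS(M)$ with $\lim S\notin A$. Every compact set that detects $S$ detects $A$.
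\end{proof}

We use these forms from now on. Deleting the limit from a response has no effect, so the responses of $\seq(M)$ may also be taken from $\CS(M)$.

\section{The $k$-Structure}\label{s:k}

\subsection{General Results}

For every $S\in\CS(M)$ and $n\in\omega$ fix a point $p_n(S)\in S$ within distance $2^{-n}$ of $\lim S$. The following lemma is a metric form of the construction used in \cite{FG} to prove $\kc(M)^\omega\tg\bk(M)$. It asks for only infinitely many $n$, which is why it covers all our cases.

\begin{lem}\label{l:key}
For any compact subsets $L,K_0,K_1,\ldots$ of $M$, the family
\[\{S\in\CS(M):\lim S\in L\text{ and }p_n(S)\in K_n\text{ for infinitely many }n\}\]
is bounded in $\bk(M)$.
\end{lem}
\begin{proof}
Assume $L\neq\emptyset$, and let
\[K=L\cup\bigcup_n\{y\in K_n:d(y,L)\le2^{-n}\}.\]
Each term is compact, and any open set containing $L$ contains all but finitely many terms. So $K$ is compact. If $S$ is in the family then $p_n(S)\in K$ for infinitely many $n$. These points converge to $\lim S\notin S$, so $S\cap K$ is infinite.
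\end{proof}

The lower bounds use the same maps as \cite{FG}.

\begin{lem}\label{l:lower}\

(1) If $M'$ is not compact then $\bk(M)\tg\kc(M)\tg\omega$.

(2) If $M^\#\ne\emptyset$ then $\bk(M)\tg\bB$.

(3) If $M^\#$ is not compact then $\bk(M)\tg\bB\times\omega$.
\end{lem}
\begin{proof}
(1) Take an infinite closed discrete $E\subseteq M'$. Enumerating $E$ shows $\kc(M)\tg\omega$. Let $r:M\to M'$ fix $M'$ pointwise and inject the isolated points into $E$. For compact $K$, the set $r^{-1}(K)\setminus K$ is finite. So sending $x$ to a sequence with limit $r(x)$ is a lower morphism.

(2) Let $x\in M^\#$. The closed $2^{-n}$-ball about $x$ is not compact, so it contains distinct points $x_{n,m}\ne x$, for $m\in\omega$, forming a closed discrete set. Put $\psi_x(f)=\{x_{n,f(n)}:n\in\omega\}$, which converges to $x$. Given a compact $K$, choose $g$ so that $m\le g(n)$ whenever $x_{n,m}\in K$. If $K$ answers $\psi_x(f)$ then $f\le_\infty g$.

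(3) Take distinct points $z_i\in M^\#$ forming a closed discrete set, and send $(f,i)$ to $\psi_{z_i}(f)$. A compact $K$ contains only finitely many $z_i$. So the pairs whose images it answers involve finitely many $i$, and their first coordinates are bounded by the maximum of the corresponding functions $g$ from (2).
\end{proof}

Recall that $M$ is \emph{analytic} if it is empty or a continuous image of $\omom$ (equivalently, of a Polish space). It is \emph{Menger} if from any sequence of open covers one can select finitely many members of each so as to cover $M$. Since $M$ is Lindel\"of, it fails to be Menger exactly when there are increasing open covers $(U_{n,m})_{m\in\omega}$, for $n\in\omega$, and points $x_f\in M$ such that
\begin{equation}\label{e:menger}
x_f\notin\bigcup_nU_{n,f(n)}\qquad\text{for every }f\in\omom.
\end{equation}

\begin{prop}\label{p:char}\

(1) If $\bk(M)\tl\bB\times\omega$ then $M$ is $\sigma$-compact.

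(2) $\bk(M)\tl\omom$ if and only if $M$ is analytic.

(3) $\bk(M)\tg\omom$ if and only if $M$ is not Menger.
\end{prop}

The analogues of (2) and (3) for $\kc(M)$ are due to Christensen \cite{Ch} and to Feng and Gartside \cite{FGc}. For completeness we include the known arguments for the two halves of these results that we need.

\begin{proof}
If $M'$ is compact then $M$ is $\sigma$-compact, hence analytic and Menger. So in (1), the forward direction of (2), and the reverse direction of (3), we may assume $\kc(M)\tl\bk(M)$, by Lemma~\ref{l:lower}.

\smallskip\noindent\textbf{For (1):}
Let $\psi$ witness $\kc(M)\tl\bB\times\omega$, and put $X_j=\psi^{-1}(\omom\times\{j\})$. A countable dense subset of $X_j$ has bounded image, so it lies in a compact set. That set contains $X_j$, and the $X_j$ cover $M$.

\smallskip\noindent\textbf{For (2):}
Let $\psi$ witness $\kc(M)\tl\omom$. Let $\Gamma$ be the closure of its graph in $\widehat M\times\omom$, where $\widehat M$ is the completion of $M$. If $(x_i,\psi(x_i))\to(y,f)$ then the $\psi(x_i)$ are pointwise bounded. So the $x_i$ lie in a compact subset of $M$, and $y\in M$. Thus $M$ is the projection of the Polish space $\Gamma$.

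Conversely, let $\pi:\omom\to M$ be a continuous surjection. Send $S$ to a sequence of $\pi$-preimages of the points $\lim S,p_0(S),p_1(S),\ldots$. Each $\pi(\{f:f\le g\})$ is compact, so by Lemma~\ref{l:key} this is a lower morphism into $(\omom)^\omega\cong\omom$.

\smallskip\noindent\textbf{For (3):}
Let $\psi$ witness $\omom\tl\bk(M)$, and put
\[x_f=\lim\psi(f),\qquad U_{n,m}=M\setminus\overline{\{x_f:f(n)\ge m\}}.\]
These open sets increase with $m$ and satisfy \eqref{e:menger}. Suppose that for some $n$ they fail to cover a point $y$. Choose $f_m$ with $f_m(n)\ge m$ and $x_{f_m}\to y$. Apply Lemma~\ref{l:key} to $L=\{y\}\cup\{x_{f_m}:m\in\omega\}$ and $K_i=\{p_i(\psi(f_m)):m\le i\}$. It shows that the unbounded set $\{f_m:m\in\omega\}$ has bounded image, a contradiction. So $M$ is not Menger.

Conversely, take covers and points as in \eqref{e:menger}. For compact $K$ choose $g$ with $K\subseteq U_{n,g(n)}$ for all $n$. Then $x_f\in K$ implies $f\le g$, so $f\mapsto x_f$ witnesses $\omom\tl\kc(M)$.
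\end{proof}

\subsection{The Initial Types}

We quote two facts. Every analytic Menger space is $\sigma$-compact (Hurewicz \cite{Hu}), a result also used in \cite{FG}. There is, in ZFC, a Menger set of reals that is not $\sigma$-compact (Fremlin and Miller \cite{FM}). The second fact serves only to turn the consistency statement of \cite{FG} into a theorem of ZFC.

\begin{thm}[Initial Structure]\label{th:init}
In each row, $\bk(M)$ has the given type if and only if $M$ satisfies the given condition.
\begin{center}
\begin{tabular}{lll}
(0) & $\mathbf{0}$ & $M'=\emptyset$\\
(1) & $\mathbf{1}$ & $M'$ is compact and non-empty, and $M^\#=\emptyset$\\
(2a) & $\omega$ & $M'$ is not compact, and $M^\#=\emptyset$\\
(2b) & $\bB$ & $M'$ is compact, and $M^\#\ne\emptyset$\\
(3) & $\bB\with\omega$ & $M'$ is not compact, and $M^\#$ is compact and non-empty\\
(4) & $\bB\times\omega$ & $M'$ is $\sigma$-compact, and $M^\#$ is not compact\\
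(5) & $\omom$ & $M$ is analytic and not $\sigma$-compact
\end{tabular}
\end{center}
Types (0)--(4) are those of the $\sigma$-compact spaces, and are ordered as in Lemma~\ref{l:six}. Every other $k$-structure is strictly above $\bB\times\omega$, and none is strictly between $\bB\times\omega$ and $\omom$.

(6) If $M$ is not Menger then $\bk(M)\tg\omom$. If $M$ is Menger and not $\sigma$-compact then $\bk(M)$ is strictly above $\bB\times\omega$ and incomparable with $\omom$. Such spaces exist in ZFC.
\end{thm}

In rows (1) and (3) we have written out conditions, implicit in \cite{FG}, that make the rows exclusive. A compact neighborhood of $M'$ is clopen, so row (1) says that $M$ is the sum of an infinite compact space and a discrete space.

\begin{proof}
The conditions in (0)--(4) partition the $\sigma$-compact spaces. For such a space, Lemma~\ref{l:lower} shows that $\bk(M)$ is at least the stated type (this is trivial in rows (0) and (1)). We check the upper bounds. In row (0) there are no challenges, and in row (1) a compact neighborhood of $M'$ answers every challenge.

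For the other rows write $M$ as an increasing union of compact sets $C_j$ whose interiors cover $M\setminus M^\#$. For $S\in\CS(M)$ choose $f_S\in\omom$ with $p_n(S)\in C_{f_S(n)}$ for all $n$. Choose $j_S$ so that $\lim S$ lies in $C_{j_S}$, and in its interior if $\lim S\notin M^\#$. For compact $L$, $g\in\omom$ and $j\in\omega$, the families
\[\{S:\lim S\in L,\ f_S\le_\infty g\}\qquad\text{and}\qquad\{S:\lim S\notin M^\#,\ j_S\le j\}\]
are bounded: the first by Lemma~\ref{l:key} with $K_n=C_{g(n)}$, and the second by $C_j$. Their union is then bounded too. So the following are lower morphisms.
\begin{center}
\begin{tabular}{lll}
(2a) & $S\mapsto j_S$ & \\
(2b) & $S\mapsto f_S$ & (take $L=M'$)\\
(3) & $S\mapsto f_S$ if $\lim S\in M^\#$, and $S\mapsto j_S$ otherwise & (take $L=M^\#$)\\
(4) & $S\mapsto(f_S,j_S)$ & (take $L=C_j$)
\end{tabular}
\end{center}

If $M$ is not $\sigma$-compact then $M^\#$ is not compact, so $\bk(M)>_T\bB\times\omega$ by Lemma~\ref{l:lower}(3) and Proposition~\ref{p:char}(1). As the six types are distinct, rows (0)--(4) are equivalences.

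Row (5) and claim (6) now follow from Proposition~\ref{p:char}(2),(3) and the two quoted facts. Finally, if $\bk(M)\tl\omom$ then $M$ is analytic, so it belongs to one of the rows (0)--(5).
\end{proof}

All the rows occur. Let $\mathbb{F}=(\omega\times\omega)\cup\{\infty\}$ be the metric fan, whose only non-isolated point $\infty$ has basic neighborhoods $\{\infty\}\cup((\omega\setminus n)\times\omega)$. Examples, in order, are a point, $\omega+1$, $\mathbb{R}$, $\mathbb{F}$, $\mathbb{F}\oplus\mathbb{R}$, the rationals and the irrationals.

\section{The Sequential Structure}\label{s:seq}

\subsection{General Results}

For $x\in M'$, the annuli $D_n(x)=\{y:2^{-n-1}<d(x,y)\le2^{-n}\}$ partition $M\setminus\{x\}$. Let $w(x)$, the \emph{width} of $x$, be the width of this sequence. Then $\omega\le w(x)\le|M|^+$. The members of $\CS(M)$ with limit $x$ are exactly the challenges of $\bR((D_n(x))_n)$, and sequences with different limits have finite intersection. Therefore
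\begin{equation}\label{e:sum}
\seq(M)\te\sum_{x\in M'}\bR(w(x)).
\end{equation}
This is the decomposition of \cite{FG}, with each summand now named by one cardinal. By Lemma~\ref{l:mono} and the sum rule, any injection of summands that does not decrease width gives a Tukey inequality. It remains to count.

\begin{lem}\label{l:count}\

(1) If $\cof(\tau)>\omega$ then fewer than $\tau$ points have width $\le\tau$. In particular, for infinite $\nu$, at most $\nu$ points have width $\le\nu^+$.

(2) If $\tau>\cof(\tau)=\omega$ then only countably many points have width $\tau$.
\end{lem}
\begin{proof}
(1) A countable union of sets of size $<\tau$ has size $<\tau$. So each point in question has a neighborhood of size $<\tau$, and countably many of these neighborhoods cover all such points.

(2) Let $w(x)=\tau$. Every $y\in M'\setminus\{x\}$ close enough to $x$ has a neighborhood contained in three annuli of $x$, each of size $<\tau$. As $\tau$ is an uncountable limit cardinal, $w(y)<\tau$. So the points of width $\tau$ form a discrete, hence countable, subspace.
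\end{proof}

\subsection{Representation, Realization, Order and Number of Types}

For $\cof(\kappa)=\omega$ and cardinals $\lambda\le\kappa$ and $\mu\le\omega$, put
\[
\bT_\kappa(\lambda,\mu)=
\begin{cases}
\lambda\cdot\bB+\mu\cdot\mathbf{1}&\text{if }\kappa=\omega,\\
\lambda\cdot\bP(\kappa)+\mu\cdot\bQ(\kappa)+\bS(\kappa)&\text{if }\kappa>\omega.
\end{cases}
\]
In both cases the first two terms are $\lambda\cdot\bR(\kappa^+)+\mu\cdot\bR(\kappa)$.

\begin{thm}[Representation]\label{th:rep}
Let $\kappa=|M|$ be infinite. Let $\lambda$ and $\mu$ be the numbers of points of width $\kappa^+$ and $\kappa$, respectively.

(1) If $\cof(\kappa)>\omega$ then $\lambda=\kappa$ and $\seq(M)\te\kappa\cdot\bP(\kappa)$.

(2) If $\cof(\kappa)=\omega$ then $\mu\le\omega$ and $\seq(M)\te\bT_\kappa(\lambda,\mu)$.
\end{thm}
\begin{proof}
For $\kappa=\omega$ this is just \eqref{e:sum}. So let $\kappa$ be uncountable, and note $|M'|=\kappa$. Lemma~\ref{l:count} gives $\lambda=\kappa$ in case (1), and $\mu\le\omega$ in case (2). Whenever $\lambda=\kappa$, the term $\kappa\cdot\bP(\kappa)$ absorbs all other summands, both in \eqref{e:sum} and, in case (2), in $\bT_\kappa(\kappa,\mu)$.

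This leaves case (2) with $\lambda<\kappa$. Then $V=\{x\in M':w(x)<\kappa\}$ has size $\kappa$, and we must show that $\bV=\sum_{x\in V}\bR(w(x))$ is equivalent to $\bS(\kappa)\te\sum_n\kappa_n\cdot\bR(\kappa_n^+)$. Let $V_n=\{x\in M':w(x)\le\kappa_n^+\}$. Then $V=\bigcup_nV_n$, and $|V_n|\le\kappa_n$ by Lemma~\ref{l:count}. So $\bV\tl\bS(\kappa)$. On the other hand, each $V\setminus V_n$ has size $\kappa$, so we can recursively choose disjoint sets $W_n\subseteq V\setminus V_n$ with $|W_n|=\kappa_n$. The points of $W_n$ have width above $\kappa_n^+$, so $\bS(\kappa)\tl\bV$.
\end{proof}

The parameters agree with those of \cite{FG}. Indeed, any two decreasing neighborhood bases at $x$ interleave, so $w(x)$ can be computed from the successive differences of any such base. Hence $w(x)=\kappa^+$ exactly when some such base has all differences of size $\kappa$, which defines the set $M_\kappa^+$ of \cite{FG}. When $\cof(\kappa)=\omega$, the remaining points all of whose neighborhoods have size $\kappa$, which form $M_\kappa^-$, are those of width $\kappa$.

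The examples below are variants of those in \cite{FG}.

\begin{thm}[Realization]\label{th:real}
Let $\omega\le\kappa\le\mathfrak{c}$. Then $\kappa\cdot\bP(\kappa)$ is the type of $\seq(M)$ for some $M$ of size $\kappa$. If $\cof(\kappa)=\omega$, so is $\bT_\kappa(\lambda,\mu)$ for all $\lambda\le\kappa$ and $\mu\le\omega$.
\end{thm}
\begin{proof}
If $\cof(\kappa)>\omega$, take any set of reals of size $\kappa$. Otherwise $\kappa\cdot\bP(\kappa)\te\bT_\kappa(\kappa,0)$, so it suffices to prove the second claim. For $\kappa=\omega$, take the topological sum of $\lambda$ metric fans, $\mu$ copies of $\omega+1$, and the discrete space $\omega$.

For $\kappa>\omega$, choose $X\subseteq\mathbb{R}$ of size $\lambda$. Let $E_n\subseteq\mathbb{R}$ be formed by taking $\kappa_n$ points from each rational interval. Put
\[Y=(X\times\{0\})\cup\bigcup_n\bigl(E_n\times\{2^{-n}\}\bigr),\qquad
Z=\{0\}\cup\bigcup_n\bigl(E_n\cap(2^{-n-1},2^{-n})\bigr).\]
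Both spaces have size $\kappa$. Every planar annulus centered on the horizontal axis contains $\kappa$ points of $Y$, so the points of $X\times\{0\}$ have width $\kappa^+$. The point $0$ of $Z$ has width $\kappa$. All other points have neighborhoods of size $<\kappa$. Take the sum of $Y$ and $\mu$ copies of $Z$.
\end{proof}

Write $(\lambda,\mu)\succeq(\lambda',\mu')$ if $\lambda\ge\lambda'$ and $\lambda+\mu\ge\lambda'+\mu'$, using cardinal addition. Let $\Delta$ be the set of pairs with $\lambda<\omega$ and $\mu\le\omega$, under this order. Let $\Delta+\gamma$ denote $\Delta$ with the ordinal $\gamma$ placed above it.

\begin{thm}[Tukey Structure]\label{th:order}
If $\omega\le|M|<|N|$ then $\seq(M)<_T\seq(N)$. For $\kappa=\aleph_\alpha\le\mathfrak{c}$, the types of $\seq(M)$ with $|M|=\kappa$ are as follows.

\smallskip\noindent\textbf{Case $\kappa=\omega$:} They are the $\bT_\omega(\lambda,\mu)$ for $(\lambda,\mu)\in\Delta$, followed by $\omega\cdot\bB$. This listing is an order isomorphism with $\Delta+1$.

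\smallskip\noindent\textbf{Case $\cof(\kappa)>\omega$:} The only type is $\kappa\cdot\bP(\kappa)$.

\smallskip\noindent\textbf{Case $\kappa>\cof(\kappa)=\omega$:} They are the $\bT_\kappa(\lambda,\mu)$ for $(\lambda,\mu)\in\Delta$, followed by $\aleph_\beta\cdot\bP(\kappa)+\bS(\kappa)$ for $\beta<\alpha$, and then $\kappa\cdot\bP(\kappa)$. This listing by $\Delta+(\alpha+1)$ is order preserving.
\end{thm}
\begin{proof}
Let $\cof(\kappa)=\omega$. If $(\lambda,\mu)\succeq(\lambda',\mu')$ then the summands of $\lambda'\cdot\bR(\kappa^+)+\mu'\cdot\bR(\kappa)$ inject into those of $\lambda\cdot\bR(\kappa^+)+\mu\cdot\bR(\kappa)$ without decreasing width. So $\bT_\kappa(\lambda,\mu)\tg\bT_\kappa(\lambda',\mu')$. In particular $\bT_\kappa(\lambda,\mu)\te\bT_\kappa(\lambda,0)$ for infinite $\lambda$. With Theorems~\ref{th:rep} and~\ref{th:real}, this gives the three lists and shows that they preserve order.

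Next let $\omega\le\nu=|M|<|N|$. All widths in $M$ are at most $\nu^+$. By Lemma~\ref{l:count}, more than $\nu$ points of $N$ have width above $\nu^+$. So $\seq(M)\tl\seq(N)$.

For the non-reductions we use an observation from \cite{FG}. Two challenges in a sum of relations $\bR(\tau)$ have a common answer exactly when they lie in the same summand (take their union). So a lower morphism between such sums sends challenges from different summands to different summands. Hence the target has at least as many summands as the source. As $|N'|>|M'|$, this gives $\seq(N)\not\tl\seq(M)$.

Finally suppose $\bT_\omega(\lambda',\mu')\tl\bT_\omega(\lambda,\mu)$, where $\lambda,\lambda'\le\omega$. Counting summands gives $\lambda'+\mu'\le\lambda+\mu$. Since $\mu\cdot\mathbf{1}$ is $\sigma$-bounded and $\bB$ is not, each of the $\lambda'$ copies of $\bB$ has a challenge sent into one of the $\lambda$ copies of $\bB$. These target copies are distinct, so $\lambda'\le\lambda$.
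\end{proof}

\begin{thm}[Counting Types]\label{th:count}
Let $\mathfrak{c}=\aleph_\alpha$. The number of types of $\seq(M)$ is $|\alpha|\cdot\aleph_0$, which lies between $\aleph_0$ and $\mathfrak{c}$. It equals $\aleph_0$ if and only if $\mathfrak{c}<\aleph_{\omega_1}$. It equals $\mathfrak{c}$ if and only if $\mathfrak{c}=\aleph_{\mathfrak{c}}$. In that case $\mathfrak{c}$ is a fixed point of the aleph function of uncountable cofinality, and so is at least the $\omega_1$st fixed point.
\end{thm}
\begin{proof}
Every $M$ has size at most $\mathfrak{c}$, and finite spaces have type $\mathbf{0}=\bT_\omega(0,0)$. By Theorem~\ref{th:order}, the sizes $\aleph_\beta$, for $\beta\le\alpha$, contribute disjoint non-empty sets of types. Each set has size at most $|\alpha|\cdot\aleph_0$, and the first is infinite. This gives the count. The rest follows because $\alpha\le\aleph_\alpha=\mathfrak{c}$ and $\cof(\mathfrak{c})>\omega$, while fixed points of countable index have countable cofinality.
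\end{proof}

This completes the proofs of both classifications. Feng and Gartside do not claim that the listing in the last case of Theorem~\ref{th:order} is injective, and they ask whether it is. We close by showing that this cannot be proved in ZFC. Here $\mathfrak{b}$ is the least size of a subset of $\omom$ that is unbounded mod finite.

\begin{prop}
If $\mathfrak{b}<\kappa$ and $\cof(\kappa)=\omega$ then $\bP(\kappa)\te\bQ(\kappa)$, and so $\bT_\kappa(1,0)\te\bT_\kappa(0,1)$.
\end{prop}
\begin{proof}
Fix a family $G$ of $\mathfrak{b}$ strictly increasing functions that is unbounded mod finite. The sequence $E_m=\{m\}\times G\times\kappa_m$ has width $\kappa$, so it suffices to show $\bP(\kappa)\tl\bR(E)$.

Given a challenge $S\subseteq\omega\times\kappa$, choose $(k_n,\xi_n)\in S$ with $k_n\ge n$. Then choose $f$ with $\xi_n<\kappa_{f(n)}$ for all $n$, and $g\in G$ with $f\le_\infty g$. Now $\xi_n<\kappa_{g(k_n)}$ infinitely often, so
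\[\psi(S)=\{(g(k),g,\xi):(k,\xi)\in S,\ \xi<\kappa_{g(k)}\}\]
is a challenge of $\bR(E)$. Given a response $T$ of $\bR(E)$, list the members of $G$ occurring in it as $g_0,g_1,\ldots$, allowing repetitions. The set
\[\{(k,\xi):(g_i(k),g_i,\xi)\in T\text{ for some }i\le k\}\]
meets each $\{k\}\times\kappa$ in a finite set, and it answers $S$ whenever $T$ answers $\psi(S)$.
\end{proof}

For example, $\mathfrak{b}<\aleph_\omega<\mathfrak{c}$ holds after adding $\aleph_{\omega+1}$ Cohen reals to a model of GCH.

\end{document}
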